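\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vu}{\vec u}
\newcommand{\vv}{\vec v}
\newcommand{\vh}{\vec h}
\newcommand{\vf}{\vec f}
\newcommand{\vo}{\vec\omega}
\newcommand{\vn}{\vec\nabla}
\newcommand{\vP}{\vec\Psi}
\newcommand{\vS}{\vec S}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title[Partial regularity of weak limits]{Partial regularity of weak limits for the Navier--Stokes equations: a vorticity proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Chamorro, Lemari\'e-Rieusset and Mayoufi on the singular set of a weak limit of bounded solutions of the Navier--Stokes equations. It rests on one $L^2$ estimate for the localized vorticity, and involves neither the pressure nor an energy inequality for the limit.
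\end{abstract}

\maketitle

\section{Local solutions and their limits.}

This note is about the singularities that bounded solutions of the Navier--Stokes equations may develop in a weak limit. The setting is that of \cite{CLMa}: $\Omega$ is a domain of $\R\times\R^3$, and a cylinder is the product of an open interval with an open subset of $\R^3$.

\begin{definition}[\bf Local weak solutions]
Given a divergence-free force $\vf\in L^2_{\rm loc}(\Omega)$, we call a divergence-free field $\vu$ a \emph{local weak solution} when, on every cylinder $Q\subset\subset\Omega$, it lies in $L^\infty_tL^2_x\cap L^2_tH^1_x$ and satisfies
\begin{equation}\label{NS}
\iint_Q \vu\cdot(\partial_t\vec\zeta+\Delta\vec\zeta)+\vu\cdot(\vu\cdot\vn\vec\zeta)+\vf\cdot\vec\zeta\;dt\,dx=0
\end{equation}
for all divergence-free $\vec\zeta\in\mathcal D(Q)$.
\end{definition}

\begin{definition}[\bf Singular points]
The \emph{singular set} $\Sigma(\vu)$ consists of the points of $\Omega$ that have no neighborhood on which $\vu$ is essentially bounded. A local weak solution is \emph{regular} if $\Sigma(\vu)$ is empty.
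\end{definition}

We shall prove the main result of \cite{CLMa}:

\begin{theorem}[\bf Chamorro, Lemari\'e-Rieusset and Mayoufi]\label{MAIN}
Let $\vu_n$ be regular local solutions on $\Omega$, with divergence-free forces $\vf_n$. Suppose that, on every cylinder $Q\subset\subset\Omega$,
\begin{itemize}
\item $\vf_n\rightharpoonup\vf$ and $\vu_n\rightharpoonup\vu$ weakly in $L^2_tH^1_x(Q)$,
\item $(\vu_n)$ is bounded in $L^\infty_tL^2_x(Q)$.
\end{itemize}
Then $\vu$ is a local weak solution with force $\vf$, and the one-dimensional parabolic Hausdorff measure of $\Sigma(\vu)$ is zero.
\end{theorem}

The original proof shows that $\vu$ is dissipative in the sense of Duchon and Robert \cite{DUC}. It then applies the partial regularity theorem for such solutions \cite{CLMb, WOLb}, which \cite{CLMb} derives from a companion Navier--Stokes system and from the theorems of Kukavica \cite{KUK} and O'Leary \cite{OLE}.

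We use none of these results, and we neither need nor reprove the dissipativity of $\vu$. We prove one decay estimate for regular solutions (Lemma \ref{DECAY}) and iterate it twice: once to turn smallness into boundedness, and once to obtain the smallness for $\vu_n$. The only tools are Sobolev embeddings, the basic estimates for the heat and Laplace equations, the Aubin--Lions lemma, and the theorems of Lebesgue and Vitali.

\section{Vorticity.}

Let $\vo=\curl\vu$. Since $\vu\cdot\vn\vu=\vo\wedge\vu+\frac12\vn|\vu|^2$, equation (\ref{NS}) is equivalent to
\begin{equation}\label{LAMB}
\iint_Q \vu\cdot(\partial_t\vec\zeta+\Delta\vec\zeta)+(\vf-\vo\wedge\vu)\cdot\vec\zeta\;dt\,dx=0.
\end{equation}
Taking for $\vec\zeta$ the curl of a test field gives
\begin{equation}\label{VORT}
\partial_t\vo-\Delta\vo=\curl\vf-\curl(\vo\wedge\vu)\quad\text{in }\mathcal D'(\Omega).
\end{equation}

For $z=(t,x)$, let $Q_r(z)=(t-r^2,t+r^2)\times B(x,r)$; we write $Q_r$ and $B_r$ when the center is the origin. For a ball $B$ and $s>0$, $H^{-s}(B)$ is the dual of the closure of $\mathcal D(B)$ in $H^s(\R^3)$. The equations are invariant under the change of $\vu,\vo,\vf$ into
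$$\vu^{\,r}(\tau,y)=r\,\vu(t+r^2\tau,x+ry),\qquad \vo^{\,r}=\curl\vu^{\,r},\qquad \vf^{\,r}(\tau,y)=r^3\vf(t+r^2\tau,x+ry).$$

\begin{definition}[\bf Scaled norms]
For $Q_r(z)\subset\subset\Omega$, we set
\begin{align*}
A(r)&=\|\vu^{\,r}\|_{L^\infty_tL^2_x(Q_1)}=r^{-1/2}\|\vu\|_{L^\infty_tL^2_x(Q_r(z))},\\
E(r)&=\|\vo^{\,r}\|_{L^2(Q_1)}=r^{-1/2}\|\vo\|_{L^2(Q_r(z))},\\
G(r)&=\|\curl\vf^{\,r}\|_{L^2(Q_1)}=r^{3/2}\|\curl\vf\|_{L^2(Q_r(z))},\\
W(r)&=\|\vo^{\,r}\|_{L^2_tH^{-1/4}_x(Q_1)}.
\end{align*}
\end{definition}

For $0<\theta\le1$, we clearly have
\begin{equation}\label{EASY}
W(r)\le E(r),\qquad A(r/2)\le\sqrt2\,A(r),\qquad G(\theta r)\le\theta^{3/2}G(r).
\end{equation}
Of these norms, $W$ is the one that will pass to the limit. The exponent $-1/4$ could be replaced by any number in $(-1/2,0)$.

\section{Energy of the vector potential.}

We now estimate the Newtonian potential of the localized vorticity. The curl of this potential is the harmonic correction of $\vu$ used in \cite{CLMb}; Kwon \cite{KWO} traces it back to \cite{OLE}, and Vasseur and Yang \cite{VAS} use a variant of it. In those three later works it is treated as a solution of a perturbed Navier--Stokes system, with a local energy inequality. Here we only subtract a solution of the heat equation, as in Campanato's classical comparison method, and write the energy identity of the remainder on the whole space.

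We need three standard facts on $\R^3$.
\begin{itemize}
\item If $S\in H^s$ is supported in $B_1$, then
\begin{equation}\label{POT}
\|\vn\tfrac1\Delta S\|_{H^{s+1}}\le C_s\|S\|_{H^s}.
\end{equation}
This is obvious at frequencies $|\xi|\ge1$. On $\{|\xi|\le1\}$, we have $|\hat S(\xi)|\le C_s\|S\|_{H^s}$ because of the support, and $|\xi|^{-1}$ is square integrable.
\item For $\Psi\in\dot H^1\subset L^6$, the embeddings $H^{3/4}\subset L^2\cap L^4$ and $H^{7/4}\subset L^\infty$, together with Morrey's inequality, give
\begin{equation}\label{SOB}
\|\Psi\|_\infty+\|\vn\Psi\|_3\le C\|\vn\Psi\|_{H^{3/4}},\qquad \|\vn\Psi\|_\infty\le C\|\vn\Psi\|_{H^{7/4}}.
\end{equation}
\item On the time interval $(-1,1)$, the solution of $\partial_ty-\Delta y=S$, $y(-1)=0$, satisfies
\begin{equation}\label{HEAT}
\|y\|_{L^\infty_tH^{s+1}_x}+\|y\|_{L^2_tH^{s+2}_x}\le C_s\|S\|_{L^2_tH^s_x}.
\end{equation}
\end{itemize}

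\begin{lemma}[\bf Decay estimate]\label{DECAY}
There is an absolute constant $C_0\ge1$ with the following property. Let $\vu$ be a regular local solution with $\curl\vf\in L^2_{\rm loc}(\Omega)$, let $Q_r(z)\subset\subset\Omega$, and put $N=G+\sqrt{AEW}$. Then, for $0<\theta\le1/4$,
\begin{align}
E(\theta r)&\le C_0\theta^2W(r)+C_0\theta^{-1/2}N(r),\label{DE}\\
A(\theta r)&\le 2\theta A(r/2)+C_0\theta^{-1/2}\big(W(r)+N(r)\big).\label{DA}
\end{align}
\end{lemma}

\begin{proof}
By scaling we take $z=0$ and $r=1$, and we write $A,E,G,W,N$ for the values at $r=1$. Fix $\phi\in\mathcal D(Q_1)$ equal to $1$ on $Q_{1/2}$. On $(-1,1)\times\R^3$, define
$$\vP=-\frac1\Delta(\phi\vo),\qquad \vv=\curl\vP,\qquad \vh=\phi\vu-\vv.$$
By (\ref{POT}), $\|\vn\otimes\vP\|_{L^2_tH^{3/4}_x}\le CW$, so that (\ref{SOB}) gives
\begin{equation}\label{PSI}
\|\vP\|_{L^2_tL^\infty_x}+\|\vv\|_{L^2_tL^3_x}\le CW.
\end{equation}
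From $-\Delta\vv=\curl(\phi\vo)$ and $-\Delta=\curl\curl-\vn\operatorname{div}$, we get
$$-\Delta\vh=\curl(\vn\phi\wedge\vu)-\vn(\vu\cdot\vn\phi).$$
Hence $\vh$ is harmonic in $x$ on $Q_{1/2}$, and
\begin{equation}\label{HARM}
\|\vh\|_{L^\infty_tL^6_x}\le C\|\vn\otimes\vh\|_{L^\infty_tL^2_x}\le CA.
\end{equation}

By (\ref{VORT}), we have $(\partial_t-\Delta)(\phi\vo)=\vS_1+\vS_2$, where
$$\vS_1=(\partial_t\phi+\Delta\phi)\vo-2\sum_{j=1}^3\partial_j\big((\partial_j\phi)\vo\big),\qquad \vS_2=\phi\curl\vf-\phi\curl(\vo\wedge\vu).$$
Accordingly $\vP=\vP_1+\vP_2$, with $\vP_i(t)=-\int_{-1}^te^{(t-\tau)\Delta}\frac1\Delta\vS_i(\tau)\,d\tau$.

\smallskip
\emph{The linear part.} We have $\|\vS_1\|_{L^2_tH^{-5/4}_x}\le CW$. Thus, by (\ref{POT}) and (\ref{HEAT}),
\begin{equation}\label{LIN}
\|\vn\otimes\vP_1\|_{L^\infty_tH^{3/4}_x}+\|\vn\otimes\vP_1\|_{L^2_tH^{7/4}_x}\le CW.
\end{equation}
Since $\vS_1=0$ on $Q_{1/2}$, the field $\Delta\vP_1$ solves the homogeneous heat equation there. The interior estimate for that equation yields
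\begin{equation}\label{CAL}
\|\Delta\vP_1\|_{L^\infty(Q_{1/4})}\le C\|\Delta\vP_1\|_{L^2(Q_{1/2})}\le CW.
\end{equation}

\smallskip
\emph{The nonlinear part.} As $\vu$ is bounded on $Q_1$, we have $\vS_2\in L^2_tH^{-1}_x$; this is the only use of the regularity of $\vu$. By (\ref{POT}), $\vn\otimes\vP_2$ therefore solves a heat equation with a source in $L^2_tL^2_x$. So
$$Y=\|\vn\otimes\vP_2\|_{L^\infty_tL^2_x}+\|\Delta\vP_2\|_{L^2_tL^2_x}$$
is finite, and the energy identity holds:
\begin{multline}\label{ENER}
\frac12\|\vn\otimes\vP_2(t)\|_2^2+\int_{-1}^t\|\Delta\vP_2\|_2^2\,d\tau=\int_{-1}^t\langle\vS_2,\vP_2\rangle\,d\tau\\
=\int_{-1}^t\int_{B_1}\phi\curl\vf\cdot\vP_2-(\vo\wedge\vu)\cdot\curl(\phi\vP_2)\;dx\,d\tau.
\end{multline}
The force contributes at most $CG\|\vP_2\|_{L^\infty_tL^6_x}\le CGY$. For the other term, write
$$\curl(\phi\vP_2)=\phi\vv+\vec R,\qquad \vec R=\vn\phi\wedge\vP-\curl(\phi\vP_1).$$
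By (\ref{PSI}), (\ref{LIN}) and (\ref{SOB}), we have $\|\vec R\|_{L^2_tL^\infty_x}\le CW$. The top-order part cancels, because $\phi\vu=\vv+\vh$ and $\vo\wedge\vv$ is orthogonal to $\vv$:
$$(\vo\wedge\vu)\cdot\phi\vv=\big(\vo\wedge(\vv+\vh)\big)\cdot\vv=(\vo\wedge\vh)\cdot\vv.$$
H\"older's inequality, (\ref{PSI}) and (\ref{HARM}) now give
$$\iint_{Q_1}\big|(\vo\wedge\vu)\cdot\curl(\phi\vP_2)\big|\le E\Big(\|\vh\|_{L^\infty_tL^6_x}\|\vv\|_{L^2_tL^3_x}+A\|\vec R\|_{L^2_tL^\infty_x}\Big)\le CAEW.$$
Thus (\ref{ENER}) implies $Y^2\le C(GY+AEW)$, whence $Y\le CN$.

\smallskip
\emph{Conclusion.} On $Q_\theta$ we have $\vo=-\Delta\vP_1-\Delta\vP_2$. By (\ref{CAL}), $\|\vo\|_{L^2(Q_\theta)}\le C\theta^{5/2}W+Y$, which gives (\ref{DE}).

On $Q_{1/2}$ we have $\vu=\vv+\vh$, and $|\vh|^2$ is subharmonic in $x$, so its mean on $B_\theta$ is at most its mean on $B_{1/2}$. For almost every $|t|<\theta^2$, it follows that
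\begin{align*}
\theta^{-3/2}\|\vu(t)\|_{L^2(B_\theta)}&\le 2^{3/2}\|\vh(t)\|_{L^2(B_{1/2})}+\theta^{-3/2}\|\vv(t)\|_2\\
&\le 2A(1/2)+2\theta^{-3/2}\|\vv(t)\|_2.
\end{align*}
By (\ref{LIN}), $\|\vv\|_{L^\infty_tL^2_x}\le C(W+Y)$. Multiplying by $\theta$ gives (\ref{DA}).
\end{proof}

\section{Smallness and partial regularity.}

Since Caffarelli, Kohn and Nirenberg \cite{CKN}, partial regularity has been obtained from a smallness criterion and a covering lemma. Criteria at one scale that do not involve the pressure are due to Wolf \cite{WOLb}, Chae and Wolf \cite{CHA} and Kwon \cite{KWO}, and $\vo\wedge\vu$ already appears in the criterion of \cite{WOLa}. Albritton, Barker and Prange \cite{ABP} have a concise proof under smallness in $L^4_{t,x}$, based on the Stokes system with rough boundary data and on Serrin's bootstrap \cite{SER}.

The following criterion is thus of a known kind, but Lemma \ref{DECAY} gives it directly. No bootstrap is needed, because (\ref{DA}) bounds the mean square of $\vu$ at a smaller scale by the one at a larger scale with constant exactly $1$.

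\begin{lemma}[\bf Smallness implies boundedness]\label{EPS}
There are absolute constants $\epsilon_0,C_1>0$ such that, under the hypotheses of Lemma \ref{DECAY}, the condition $A(r)+E(r)+G(r)\le\epsilon_0$ implies $|\vu|\le C_1/r$ almost everywhere on $Q_{r/2}(z)$.
\end{lemma}

\begin{proof}
We take $r=1$, and set $\theta=(4C_0)^{-4}$ and $\epsilon_0=\theta^9$. Fix $z'\in Q_{1/2}(z)$; from now on, the scaled norms are centered at $z'$. With $F=E+\theta^{-5/2}G$ and $r_k=\theta^k/2$, we claim that
\begin{equation}\label{IND}
A(r_k)\le\theta^5,\qquad F(r_k)\le\theta^{6+5k/4}\qquad\text{for all }k\ge0.
\end{equation}
This is true for $k=0$, since $Q_{1/2}(z')\subset Q_1(z)$. Assume it for some $k$. At the scale $r_k$, we then have $W\le F$ and $N\le G+\sqrt A\,E\le\theta^{5/2}F$. By (\ref{DE}), (\ref{DA}) and (\ref{EASY}),
\begin{align*}
F(r_{k+1})&\le(2C_0\theta^2+\theta^{3/2})F(r_k)\le\theta^{5/4}F(r_k),\\
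A(r_{k+1})&\le2\sqrt2\,\theta A(r_k)+2C_0\theta^{-1/2}F(r_k)\le(3\theta+2C_0\theta^{1/2})\theta^5\le\theta^5.
\end{align*}
This proves (\ref{IND}).

Next, (\ref{DA}) with $\theta/2$ in place of $\theta$ gives
$$A(r_{k+1}/2)\le\theta A(r_k/2)+3C_0\theta^{-1/2}F(r_k).$$
So $a_k=\theta^{-k}A(r_k/2)$ satisfies $a_0\le1$ and $a_{k+1}\le a_k+3C_0\theta^{k/4}$, and it is bounded by an absolute constant. The mean of $|\vu|^2$ on $Q_{r_k/2}(z')$ is at most $Ca_k^2$. Lebesgue's differentiation theorem for parabolic cylinders then gives $|\vu(z')|\le C_1$ for almost every $z'$.
\end{proof}

For completeness, we recall the covering argument of \cite{CKN}.

\begin{lemma}[\bf Covering]\label{COVER}
If $\vo\in L^2_{\rm loc}(\Omega)$, the set $\Sigma_0$ of points at which $\limsup_{r\to0}E(r)>0$ has zero one-dimensional parabolic Hausdorff measure.
\end{lemma}

\begin{proof}
It suffices to treat the set $\Sigma'$ of points of an open set $\Omega'\subset\subset\Omega$ at which $\limsup_{r\to0}E(r)^2>\delta$, for a fixed $\delta>0$. At a Lebesgue point of $|\vo|^2$ we have $E(r)=O(r^2)$, so $\Sigma'$ has Lebesgue measure zero. Given $\eta>0$, we may thus choose an open set $V$ with $\Sigma'\subset V\subset\Omega'$ and $\iint_V|\vo|^2<\eta$.

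Each $z\in\Sigma'$ is the center of a cylinder $Q_r(z)\subset V$ with $\delta r<\iint_{Q_r(z)}|\vo|^2$. Vitali's lemma selects disjoint cylinders $Q_{r_i}(z_i)$ among them such that the $Q_{5r_i}(z_i)$ cover $\Sigma'$. Then $\sum_i5r_i\le5\eta/\delta$, and $\eta$ is arbitrary.
\end{proof}

\section{Weak limits of regular solutions.}

We turn to the proof of Theorem \ref{MAIN}. The velocities need not converge strongly, as is shown in \cite{CLMa} with Serrin's solutions $\cos(nt)\vn\psi(x)$, $\Delta\psi=0$. The vorticities do converge in negative norms, and this will be enough.

\medskip
\centerline{\bf Step 1 : The limit is a solution.}
\smallskip

This step is essentially that of \cite{CLMa}. Let $Q=I\times B\subset\subset\Omega$, where $B$ is a ball. The sequence $(\vo_n)$ is bounded in $L^2(Q)$, and $(\vo_n\wedge\vu_n)$ is bounded in $L^2_tL^1_x(Q)\subset L^2_tH^{-2}_x(Q)$. By (\ref{VORT}), $(\partial_t\vo_n)$ is bounded in $L^2_tH^{-3}_x(Q)$. Since $L^2(B)$ embeds compactly in $H^{-1/4}(B)\subset H^{-3}(B)$, the Aubin--Lions lemma \cite{SIM} shows that $(\vo_n)$ is relatively compact in $L^2_tH^{-1/4}_x(Q)$. Hence
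\begin{equation}\label{STRONG}
\vo_n\to\vo\quad\text{strongly in }L^2_tH^{-1/4}_x(Q).
\end{equation}
For any $\vec\zeta\in\mathcal D(Q)$, $\vu_n\wedge\vec\zeta$ converges weakly to $\vu\wedge\vec\zeta$ in $L^2(I;H^1_0(B))$, so that
$$\iint(\vo_n\wedge\vu_n)\cdot\vec\zeta=\iint\vo_n\cdot(\vu_n\wedge\vec\zeta)\longrightarrow\iint(\vo\wedge\vu)\cdot\vec\zeta.$$
By a partition of unity, $\vo_n\wedge\vu_n\to\vo\wedge\vu$ in $\mathcal D'(\Omega)$, and we may pass to the limit in (\ref{LAMB}). The divergence conditions and the local $L^\infty_tL^2_x$ bound are preserved by weak convergence. Thus $\vu$ is a local weak solution with force $\vf$.

\medskip
\centerline{\bf Step 2 : The singular set.}
\smallskip

By Lemma \ref{COVER}, it remains to show that $\vu$ is bounded near every point $z$ at which $E(r)\to0$. We apply Lemma \ref{EPS} to $\vu_n$, at a scale determined by the limit. This follows the pattern of the stability of singularities of Rusin and \v Sver\'ak \cite{RUS}, where the pressures are assumed to be bounded in $L^{3/2}$.

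Fix $r_0$ with $Q_{r_0}(z)\subset\subset\Omega$, and let $A_n,E_n,G_n,W_n$ be the scaled norms of $\vu_n$ at $z$. For $r\le r_0$, the quantities
$$X(r)=\limsup_{n\to\infty}\big(A_n(r)+E_n(r)\big),\qquad \Gamma(r)=\sup_nG_n(r)$$
are finite, and $\Gamma(r)\to0$ as $r\to0$ by (\ref{EASY}). By (\ref{STRONG}), $W_n(r)\to W(r)\le E(r)$ as $n\to\infty$.

Add (\ref{DE}) and (\ref{DA}) for $\vu_n$, with $\theta=1/8$, and use
$$2\theta A_n(r/2)\le\tfrac12A_n(r),\qquad \sqrt{A_nE_nW_n}\le(A_n+E_n)\sqrt{W_n}.$$
Letting $n\to\infty$, we obtain
$$X(r/8)\le\Big(\frac12+C\sqrt{E(r)}\Big)X(r)+C\big(E(r)+\Gamma(r)\big).$$
As $r\to0$, the coefficient of $X(r)$ tends to $1/2$ and the last term tends to $0$. Therefore $X(8^{-k}r_0)\to0$, and there is an $r$ with $X(r)+\Gamma(r)<\epsilon_0$.

For all large $n$, Lemma \ref{EPS} then gives $|\vu_n|\le C_1/r$ almost everywhere on $Q_{r/2}(z)$. The weak limit $\vu$ satisfies the same bound, so $z\notin\Sigma(\vu)$. Hence $\Sigma(\vu)\subset\Sigma_0$, and Theorem \ref{MAIN} is proved. \qed

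\end{document}
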